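\documentclass[a4paper, 12pt, leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, bm, tikz-cd, fullpage, enumitem}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sub}[1]{\par\medskip\textbf{#1}\hspace*{0.5em}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\sa}{^{\mathrm{sa}}}
\newcommand{\st}{^{\star}}
\newcommand{\ess}{_{\mathrm{ess}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sett}[2]{\{#1 \mid #2\}}
\newcommand{\smatr}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cal}{\mathcal C}
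\newcommand{\Proj}{\mathcal P}
\newcommand{\Reg}{\mathcal R}
\newcommand{\rR}{{}^r\Reg}
\newcommand{\gR}{{}^g\Reg}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\lc}{\ell^2(\mathfrak c)}
\newcommand{\CC}{\mathbb C}
\newcommand{\f}{\bm{\chi}}
\newcommand{\kap}{\bm{\kappa}}
\newcommand{\p}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}

\title{Spaces of unbounded Fredholm operators: \\ homeomorphism types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prokhorova proved that the natural maps between spaces of bounded Fredholm operators, spaces of unbounded ones, and the corresponding Grassmannians are homotopy equivalences. We determine these spaces up to homeomorphism.
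(1)~They are Hilbert manifolds, and each natural map is homotopic to a homeomorphism unless exactly one of its two spaces is separable. We also find which maps can be approximated by homeomorphisms.
(2)~In the graph topology, the space of all closed densely defined operators and the space of all self-adjoint operators are homeomorphic to a Hilbert space.
(3)~Over any unital $C^*$-algebra, the spaces with the graph topology are homotopy equivalent to the Grassmannians. For operators with compact resolvent they are still homeomorphic to them, while for Fredholm operators this fails in general.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complex Hilbert space $H$, separable and infinite-dimensional, and put $\hat H=H\oplus H$.
We write $\B$, $\K$, $\U$, and $\Proj$ for the bounded operators, compact operators, unitaries, and orthogonal projections, all with the norm topology.

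\sub{Regular operators and their topologies.}
Let $\Reg$ be the set of \emph{regular} (closed and densely defined) operators on $H$.
The bounded transform $\f(A)=A(1+A^*A)^{-1/2}\in\B$ induces the \emph{Riesz topology} on $\Reg$,
and the projection $\p(A)\in\Proj(\hat H)$ onto the graph of $A$ induces the \emph{graph topology}.
The resulting spaces are $\rR$ and $\gR$.

Our notation follows \cite{Pr1}. The subscript $F$ selects Fredholm operators.
The subscript $K$ selects operators with compact resolvent, meaning that $(1+A^*A)\inv$ and $(1+AA^*)\inv$ lie in $\K$.
The superscript ``sa'' selects self-adjoint operators.
For a self-adjoint $A$, let $n_\pm(A)$ be the rank of the spectral projection $\one_{(0,\infty)}(\pm A)$.
The superscripts $+$, $-$, and $\star$ select self-adjoint operators with $n_-<\infty$ (essentially positive), with $n_+<\infty$ (essentially negative), and with $n_+=n_-=\infty$.

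\sub{Spaces and maps.}
Let $p_0$ and $p_\infty$ project $\hat H$ onto its first and second summand, and put
\begin{align*}
\Proj_K&=\sett{p\in\Proj(\hat H)}{p-p_\infty\text{ is compact}}, & \U_K&=\sett{u\in\U}{u-1\text{ is compact}},\\
\Proj_F&=\sett{p\in\Proj(\hat H)}{p-p_0\text{ is Fredholm}}, & \U_F&=\sett{u\in\U}{u+1\text{ is Fredholm}}.
\end{align*}
These are the restricted and the Fredholm Grassmannian and their Lagrangian versions.
Inclusions, $\p$, and the Cayley transform $\kap(A)=(A-i)(A+i)\inv$ form two commutative diagrams:
\begin{equation}\label{diag:0}
\begin{tikzcd}
 & \rR_K \arrow{r}\arrow{d} & \gR_K \arrow{r}{\p}\arrow{d} & \Proj_K \arrow{d}\\
\B_F \arrow{r} & \rR_F \arrow{r} & \gR_F \arrow{r}{\p} & \Proj_F
\end{tikzcd}
\end{equation}
\begin{equation}\label{diag:1}
\begin{tikzcd}
 & \rR\st_K \arrow{r}\arrow{d} & \gR\sa_K \arrow{r}{\kap}\arrow{d} & \U_K \arrow{d}\\
\B\st_F \arrow{r} & \rR\st_F \arrow{r} & \gR\sa_F \arrow{r}{\kap} & \U_F
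\end{tikzcd}
\end{equation}

\sub{Homotopy type.}
The spaces $\B_F$ and $\B\st_F$ classify $K^0$ and $K^1$, by theorems of Atiyah--J\"anich and Atiyah--Singer \cite{At, AS}.
Nicolaescu \cite{Ni} compared the Riesz topology with the Lagrangian Grassmannian, over the reals and up to weak equivalence.
Booss-Bavnbek, Lesch, and Phillips \cite{BLP} found that $\gR\sa_F$ is path connected.
Joachim \cite{Jo} proved that the four spaces with the graph topology represent $K$-theory, also for the standard Hilbert module over a unital $C^*$-algebra.

Our starting point is the main theorem of Prokhorova \cite[Theorems A and C]{Pr1}:
\emph{every arrow of \eqref{diag:0} and \eqref{diag:1} is a homotopy equivalence.}
She later constructed homotopy inverses for two of the arrows \cite{Pr2}.
See \cite[Chapter 8]{DSW} for a textbook account, and \cite{BCDR} for recent index theory on Hilbert modules.

\sub{Homeomorphism type.}
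These results say nothing about local structure.
As far as we know, it has not been established even that $\gR_F$ and $\gR\sa_F$ are absolute neighborhood retracts.
They are not open in the Grassmannians, so they inherit no charts from them.

Let $\ell^2(\tau)$ be the Hilbert space of infinite weight $\tau$, let $\ell^2=\ell^2(\aleph_0)$, and let $\mathfrak c$ be the continuum.
An \emph{$\ell^2(\tau)$-manifold}, or a \emph{Hilbert manifold}, is a metrizable space locally homeomorphic to $\ell^2(\tau)$.
The sign $\cong$ stands for a homeomorphism. Our main result is the following.

\begin{Thm}\label{thm:main}
All fourteen spaces on Diagrams \eqref{diag:0} and \eqref{diag:1} are Hilbert manifolds, and
\begin{align*}
\gR_K&\cong\Proj_K, & \B_F&\cong\rR_K\cong\rR_F\cong\gR_F\cong\Proj_F\cong\Proj_K\times\lc,\\
\gR\sa_K&\cong\U_K, & \B\st_F&\cong\rR\st_K\cong\rR\st_F\cong\gR\sa_F\cong\U_F\cong\U_K\times\lc.
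\end{align*}
Every arrow or composition of arrows $\varphi\colon X\to Y$ is homotopic to a homeomorphism, unless exactly one of $X$, $Y$ is separable.
In all cases $\varphi\times\Id_{\lc}$ is homotopic to a homeomorphism.
\end{Thm}

The four spaces on the left are separable and the other ten are not.
So separability is the only obstruction to replacing Prokhorova's homotopy equivalences by homeomorphisms.
Her theorem is one of the inputs of our proof.

\sub{Approximation by homeomorphisms.}
Two maps $X\to Y$ are \emph{$\V$-close}, for an open covering $\V$ of $Y$, if their values at each point lie in a common member of $\V$.
A continuous map is a \emph{near-homeomorphism} if for every $\V$ it is $\V$-close to a homeomorphism.
Between Hilbert manifolds, such a map is in particular homotopic to a homeomorphism.

\begin{Thm}\label{thm:near}
Exactly five arrows of Diagrams \eqref{diag:0} and \eqref{diag:1} are near-homeomorphisms:
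\[ \B_F\to\rR_F,\quad \rR_F\to\gR_F,\quad \gR_K\to\Proj_K,\quad \B\st_F\to\rR\st_F,\quad \gR\sa_K\to\U_K. \]
\end{Thm}

\sub{Dropping the Fredholm condition.}
For the first two of these arrows, all that matters about the Fredholm condition is that it is open.

\begin{Thm}\label{thm:all}
The spaces $\gR$, $\gR\sa$, $\rR$, and $\rR\sa$ are homeomorphic to $\lc$.
For every subset $O\subset\Reg$ open in the graph topology, both maps
\[ O\cap\B\longrightarrow{}^rO\longrightarrow{}^gO \]
and their composition are near-homeomorphisms.
\end{Thm}

The second statement strengthens the density of $\B$ in $\gR$ (see, e.g., \cite{Sh}).
The first one shows that $\rR\sa\cong\gR\sa$, although the two topologies differ by an example of Fuglede \cite{Ni}.

\sub{Essentially positive operators.}
By \cite[Theorem B]{Pr1}, six more spaces have the homotopy type of $\U_K$. Here two new homeomorphism types appear.
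Let $\ell^2_f\subset\ell^2$ be the subspace of finitely supported sequences.

\begin{Thm}\label{thm:pos}
There are homeomorphisms
\[ \gR\st_K\cong\U_K,\qquad \gR\st_F\cong\U_K\times\lc,\qquad \gR^+_K\cong\gR^-_K\cong\U_K\times\ell^2_f. \]
The space $\gR^+_F\cong\gR^-_F$ is not a manifold modeled on any topological vector space.
\end{Thm}

\sub{Hilbert modules.}
In view of Joachim's work, one would like to have Theorem \ref{thm:main} with $H$ replaced by the standard Hilbert module $E=\ell^2(\Alg)$ over a unital $C^*$-algebra $\Alg$.
This is false. The next theorem shows what survives for the right-hand squares of the diagrams.

\begin{Thm}\label{thm:mod}
Let $\Alg$ be a unital $C^*$-algebra.
\begin{enumerate}[label=\textup{(\arabic*)}, topsep=0pt, itemsep=0pt]
\item The maps $\gR_K(E)\to\Proj_K(E\oplus E)$ and $\gR\sa_K(E)\to\U_K(E)$ are near-homeomorphisms.
\item For $E$ in place of $H$, all arrows of the right-hand squares of \eqref{diag:0} and \eqref{diag:1} are homotopy equivalences.
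\item If $\Alg=C(\Omega)$ with $\Omega$ an infinite compact Hausdorff space, then $\gR_F(E)$ is not locally contractible and $\gR\sa_F(E)$ is not locally connected.
\end{enumerate}
\end{Thm}

For finite $\Omega$ these spaces are finite powers of $\gR_F$ and $\gR\sa_F$.
So for commutative $\Alg$ they are Hilbert manifolds exactly when $\dim\Alg<\infty$.
We do not determine for which noncommutative $\Alg$ they are manifolds.

\sub{Quasi-affinities.}
The inverses of invertible regular operators are the \emph{quasi-affinities}. They form the space
\[ \Q=\sett{a\in\B}{a\text{ and }a^*\text{ are injective}}, \]
which is the local model of the graph topology. Our key result identifies this model.

\begin{Thm}\label{thm:Q}
In the norm topology, each of the spaces $\Q$, $\Q\sa$, and $\Q\st$ is homeomorphic to $\lc$.
\end{Thm}

\sub{Idea of the proof.}
Prokhorova showed that these three spaces are contractible \cite[Theorem D]{Pr1}.
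One of her tools is the deformation $a\mapsto c_tac_t$, where $c_t=1-t+tk$ and $k$ is compact, positive, and injective.
We localize this deformation at the bottom of the essential spectrum of $|a|$.
It then fixes the non-invertible quasi-affinities and retracts the whole space onto them.
A Baire category argument shows that the non-invertible quasi-affinities form an absolute retract, and it follows that $\Q$ is an absolute retract too.
Next, near every non-compact operator, the Schur complement splits off a factor $\lc$.
The compact operators form a strong Z-set, and Toru\'nczyk's theorems finish the proof.

\section{Preliminaries: operators and Hilbert manifolds}\label{sec:prel}

\sub{Operators.}
Let $\pi\colon\B\to\Cal=\B/\K$ be the quotient map and $\norm{a}\ess=\norm{\pi(a)}$.
We use the following standard facts; see \cite[Sections 2, 4, and 5]{Pr1} and \cite[Section IV.2]{Ka}.

The set $\f(\Reg)=\sett{a\in\B}{\norm a\leq1,\ 1-a^*a\text{ is injective}}$ is convex.
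Its self-adjoint part is $\f(\Reg\sa)$, and $\f(\B)$ is the open unit ball.
An operator $A$ lies in $\Reg_K$ if and only if $\pi(\f(A))$ is unitary.

The operators $A+b$, $uAv$, $A^*$, and $\hat A=\smatr{0&A^*\\A&0}$ depend graph continuously on $A\in\gR$, $b\in\B$, and $u,v\in\U$.
The space $\B$ is an open subspace of $\gR$.
Invertible operators also form an open subset of $\gR$, and $A\mapsto A\inv$ maps it homeomorphically onto $\Q$, since inversion just flips the graph.

For self-adjoint $A$, the number $n_\pm(A)$ is the supremum of the dimensions of finite-dimensional subspaces of $\dom A$ on which the form of $\pm A$ is positive definite.
Hence finite rank perturbations preserve finiteness of $n_\pm$.
Also, $n_\pm(cac)=n_\pm(a)$ for $a\in\B\sa$ and $c\in\Q\sa$, because $c$ is injective with dense range.

\sub{Retracts and Z-sets.}
All spaces in this section are metrizable, and ``complete'' means completely metrizable. We write $I=[0,1]$.
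As usual, ANR stands for absolute neighborhood retract; an AR is a contractible ANR.
Convex subsets of Banach spaces, Banach manifolds, and open subsets and retracts of ANRs are ANRs. A weakly contractible ANR is contractible.

A subset $Y\subset X$ is \emph{homotopy dense} if there is a homotopy $h_t\colon X\to X$ with $h_0=\Id$ and $h_t(X)\subset Y$ for $t>0$.
Given a metric $d$, we always reparametrize $h$ so that $d(h_t(x),x)\leq t$.
A closed subset $C\subset X$ is a \emph{Z-set} if every map $I^n\to X$, $n\geq0$, is a uniform limit of maps into $X\setminus C$.
It is a \emph{strong Z-set} if for every open covering $\V$ of $X$ there is a map $f\colon X\to X$, $\V$-close to the identity, with $\overline{f(X)}\cap C=\emptyset$.
A \emph{$\sigma$Z-set} is a countable union of Z-sets.

We need six theorems of infinite-dimensional topology; a general reference is \cite{Sa}.
\begin{enumerate}[label=(T\arabic*), topsep=0pt, itemsep=2pt]
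\item\label{T:hd} \cite{EK, To2}
A subset $Y$ of an ANR $X$ is homotopy dense if and only if each point of $X$ has arbitrarily small open neighborhoods $V$ for which $V\cap Y\to V$ is a homotopy equivalence.
In that case this holds for all open $V$, and $Y$ is an ANR.
A closed subset of $X$ is a Z-set if and only if its complement is homotopy dense.
If $X$ is complete, the complement of every $\sigma$Z-set is homotopy dense.
\item\label{T:KL} \cite{KL}
If $C$ is a strong deformation retract of $X$, and $C$ and $X\setminus C$ are ANRs, then $X$ is an ANR.
\item\label{T:prod} \cite{To1, To3}
An infinite-dimensional Banach space of weight $\tau$ is homeomorphic to $\ell^2(\tau)$.
The product of an $\ell^2(\tau)$-manifold and a complete ANR of weight at most $\tau$ is an $\ell^2(\tau)$-manifold.
\item\label{T:strong} \cite[Theorem B1]{To4}
If $C$ is a strong Z-set in a complete ANR $X$ and $X\setminus C$ is an $\ell^2(\tau)$-manifold, then so is $X$.
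\item\label{T:neg} \cite{An, Cu, Ch}
If $C$ is a $\sigma$Z-set in a Hilbert manifold $M$, then the inclusion $M\setminus C\to M$ is a near-homeomorphism.
\item\label{T:class} \cite{HS}
A homotopy equivalence between $\ell^2(\tau)$-manifolds is homotopic to a homeomorphism.
\end{enumerate}
By \ref{T:hd}, homotopy density and the property of being a Z-set can be checked locally.
The Banach spaces $\B$ and $\Cal$, and their self-adjoint parts, have weight $\mathfrak c$.

\begin{lem}\label{lem:strong}
Let $(X,d)$ be a metric space and $\nu\colon X\to[0,\infty)$ a continuous function.
Suppose that for every continuous $\eps\colon X\to(0,1]$ there is a continuous $f\colon X\to X$ with $d(f(x),x)\leq2\eps(x)$ and $\nu(f(x))\geq\eps(x)$.
Then $\nu\inv(0)$ is a strong Z-set.
\end{lem}

\begin{proof}
Given $\V$, a partition of unity provides $\eps$ so small that $f$ is $\V$-close to the identity.
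Suppose that $f(x_j)\to y$ and $\nu(y)=0$. Then $\eps(x_j)\to0$, so $x_j\to y$. This gives $\eps(y)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:Q}: quasi-affinities}\label{sec:Q}

In this section $W$ is one of $\Q$, $\Q\sa$, $\Q\st$. We put $\LL=\B$ in the first case and $\LL=\B\sa$ in the other two.
The complement of $W$ in $\LL$ is the union of the closed sets
\begin{equation}\label{eq:bad}
\{\dist(e,\Ran a)\geq1/l\},\qquad\{\dist(e,\Ran a^*)\geq1/l\},\qquad\{n_\pm(a)<l\}.
\end{equation}
Here $e$ runs over an orthonormal basis, $l\geq1$ is an integer, and sets of the third kind are used only for $W=\Q\st$.
Hence $W$ is a $G_\delta$-subset of $\LL$, so it is complete.

\sub{A localized deformation.}
Define a continuous function $m$ and two closed subsets of $\LL$ by
\begin{gather*}
m(a)=\max\bigl(\min\Spec\pi(|a|),\ \min\Spec\pi(|a^*|)\bigr),\\
N=\sett{a\in\LL}{m(a)=0},\qquad \Sigma=\sett{a\in\LL}{m(a)=\norm a\ess}.
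\end{gather*}
Thus $a\in N$ when $\pi(a)$ is neither left nor right invertible, and $a\in\Sigma$ when $\pi(a^*a)$ or $\pi(aa^*)$ is a scalar.
An operator outside $N$ has closed range. So $W\setminus N$ is the set of invertible elements of $W$.
It is open in $\LL$, since $n_\pm$ are locally constant on invertible self-adjoint operators.

\begin{lem}\label{lem:r}
There is a strong deformation retraction $r_t$ of $\LL$ onto $N$ such that, for all $t\in I$,
\[ \norm{r_t(a)-a}\leq2m(a),\qquad r_t(W)\subset W,\qquad r_t(\LL\setminus\Sigma)\cap\K=\emptyset. \]
\end{lem}

\begin{proof}
Fix an injective compact operator $k$ with $0\leq k\leq1$.
Put $r_t(a)=a$ for $a\in N$. For $m=m(a)=m(a^*)>0$ put
\[ \gamma(a)=\frac{m}{\max(m,|a|)},\qquad c_t(a)=1-t\,\gamma(a)(1-k)\gamma(a),\qquad r_t(a)=c_t(a^*)\,a\,c_t(a), \]
where $\gamma(a)$ is defined by functional calculus. Then $r_t(a)^*=r_t(a^*)$, so $r_t$ preserves $\LL$.

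We have $0\leq c_t(a)\leq1$ and $\norm{a(1-c_t(a))}\leq\norm{a\gamma(a)}\leq m$, and the same for $a^*$.
This gives $\norm{r_t(a)-a}\leq2m(a)$.
The map $(t,a)\mapsto r_t(a)$ is continuous outside $N$ by its formula, and at the points of $N$ by this estimate.

The operator $c_t=(1-t\gamma^2)+t\gamma k\gamma$ is invertible for $t<1$.
If $c_1\xi=0$, then $(1-\gamma^2)\xi=0$ and $\gamma\xi=0$, so $\xi=0$.
Hence $c_t(a)\in\Q\sa$ for all $t$, and $r_t$ preserves $W$.

Since $\gamma(a^*)a=a\gamma(a)$, we have
\[ \pi(r_t(a))=\pi(a)\bigl(1-t\,\pi(\gamma(a))^2\bigr)^2. \]
So the spectrum of $\pi(|r_t(a)|)$ is the image of $\Spec\pi(|a|)$ under the function
\[ x\mapsto x\bigl(1-t\,m^2/\max(m,x)^2\bigr)^2. \]
For $t=1$ this function vanishes on $[0,m]$, which meets both $\Spec\pi(|a|)$ and $\Spec\pi(|a^*|)$. Therefore $r_1(a)\in N$.
For every $t$ it is positive on $(m,\infty)$, which contains $\norm a\ess$ if $a\notin\Sigma$.
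Finally, elements of $N\setminus\Sigma$ are non-compact and are fixed by $r_t$. This proves the last assertion.
\end{proof}

\sub{The absolute retract property.}
By Lemma \ref{lem:r}, $N$ is a retract of a Banach space, and thus a complete AR.

\begin{lem}\label{lem:Z}
Each set \eqref{eq:bad} meets $N$ in a Z-set of $N$.
\end{lem}

\begin{proof}
Let $f\colon I^n\to N$ be continuous and $\eps>0$.
We first construct, for any $l\geq 1$, a continuous family of isometries $w_x\colon\CC^l\to e^\perp$ with $\norm{f(x)w_x}<\eps$.
Put $\eta=\eps/(3\sqrt{n+1})$.
Choose a finite open covering $(V_i)$ of $I^n$ of multiplicity at most $n+1$ and points $x_i$ with $\norm{f(x)-f(x_i)}<\eta$ on $V_i$.
Let $(\rho_i)$ be a subordinate partition of unity.
The spaces $e^\perp\cap\Ran\one_{[0,\eta]}(|f(x_i)|)$ are infinite-dimensional.
So there are isometries $w_i$ from $\CC^l$ into these spaces with mutually orthogonal ranges.
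Then $w_x=\sum_i\sqrt{\rho_i(x)}\,w_i$ is an isometry, and $\norm{f(x)w_x}\leq2\eta\sqrt{n+1}<\eps$.

The perturbations below have finite rank, so they stay in $N$.
For a set of the third kind, the operators $f(x)\pm\eps w_xw_x^*$ have $n_\pm\geq l$, as required.

For a set of the first kind, use the construction with $\CC^1$ and regard $w_x$ as a unit vector. Put
\[ v_x=\eps e-f(x)w_x,\qquad f'(x)=f(x)+v_xw_x^*+w_xv_x^*(1-w_xw_x^*). \]
Then $\norm{f'(x)-f(x)}\leq4\eps$ and $f'(x)w_x=\eps e$, so $e\in\Ran f'(x)$.
If $f(x)$ is self-adjoint, then $v_x^*w_x=-w_x^*f(x)w_x$ is real, and $f'(x)$ is self-adjoint too.
Sets of the second kind are treated by taking adjoints.
\end{proof}

\begin{prop}\label{prop:AR}
$W$ is a complete AR.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Z} and \ref{T:hd}, $W\cap N$ is homotopy dense in $N$, and hence is an AR.
By Lemma \ref{lem:r} it is a strong deformation retract of $W$. Its complement $W\setminus N$ is open in $\LL$.
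So $W$ is contractible, and it is an ANR by \ref{T:KL}.
\end{proof}

\sub{Avoiding compact operators.}
The product charts constructed below will not cover $W\cap\K$. We now show that this set can be ignored.

\begin{lem}\label{lem:Sigma}
$\Sigma$ is a Z-set in $\LL$, and $N\cap\K$ is a Z-set in $N$.
\end{lem}

\begin{proof}
A map $I^n\to\LL$ can be approximated by a map into a finite-dimensional real subspace $L=L^*$ of $\LL$.
Take an orthonormal sequence $(e_j)$. After passing to a subsequence, $\norm{ae_j}^2$ and $\langle ae_j,e_j\rangle$ converge for all $a\in L$.
Choose $b\in\B\sa$ of norm $\eps$ with $be_j=\beta_je_j$, where $\beta_j$ takes each of the values $-\eps,0,\eps$ infinitely often.
For $a\in L$ the sequence
\[ \norm{(a+b)e_j}^2=\norm{ae_j}^2+2\beta_j\operatorname{Re}\langle ae_j,e_j\rangle+\beta_j^2 \]
diverges, because a quadratic polynomial cannot take the same value at three points.
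So $\pi((a+b)^*(a+b))$ is not a scalar. The same applies to $a^*+b$, so $L+b$ misses $\Sigma$.
This proves the first statement.

For the second, approximate a map $I^n\to N$ by maps into $\LL\setminus\Sigma$ and compose them with $r_1$.
\end{proof}

\begin{prop}\label{prop:strong}
$W\cap\K$ is a strong Z-set in $W$.
\end{prop}

\begin{proof}
We first show that it is a Z-set.
By Lemmas \ref{lem:Z} and \ref{lem:Sigma} and by \ref{T:hd}, the set $\LL\setminus\Sigma$ is homotopy dense in $\LL$, and $(W\cap N)\setminus\K$ is homotopy dense in $N$.
Let $\phi_t$ and $\psi_t$ be the corresponding homotopies.
Given $f\colon I^n\to W$ and $\eps\in(0,1)$, we change $f$ in three steps.
\begin{enumerate}[topsep=0pt, itemsep=2pt]
\item Let $s(x)$ be the minimum of $\eps$ and half the distance from $f(x)$ to the complement in $\LL$ of the open set $W\setminus N$.
Put $f_1(x)=\phi_{s(x)}(f(x))$. Each value of $f_1$ lies in $W\cap N$ or in $W\setminus\Sigma$.
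\item Choose a continuous $t\colon I^n\to I$ equal to $1$ where $m(f_1)\leq\eps$ and to $0$ where $m(f_1)\geq2\eps$.
Put $f_2(x)=r_{t(x)}(f_1(x))\in W$.
On the open set $V=\{m(f_1)<\eps\}$ the values of $f_2$ lie in $N$.
Outside $V$ we have $f_1(x)\notin\Sigma$, so $f_2(x)$ is not compact.
\item Put $f_3(x)=\psi_{\eps-m(f_1(x))}(f_2(x))$ on $V$ and $f_3=f_2$ outside $V$.
\end{enumerate}
The map $f_3\colon I^n\to W\setminus\K$ is continuous and $\norm{f_3-f}\leq6\eps$. So $W\cap\K$ is a Z-set.

By \ref{T:hd} there is a homotopy $h_t$ showing that $W\setminus\K$ is homotopy dense in $W$.
For a continuous $\eps\colon W\to(0,1]$ put
\[ b=h_{\eps(a)}(a),\qquad g(a)=b\left(1+\frac{\eps(a)}{\max(|b|,\norm b\ess)}\right). \]
The second factor is a positive invertible function of $|b|$, so $g(a)\in W$.
Moreover, $g$ is continuous, $\norm{g(a)-a}\leq2\eps(a)$, and $\norm{g(a)}\ess=\norm b\ess+\eps(a)$.
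Now apply Lemma \ref{lem:strong} with $\nu=\norm\cdot\ess$.
\end{proof}

\sub{Schur coordinates.}
Let $a\in\LL$ and $\eps>0$. Let $H_1$ and $H_1'$ be the ranges of $\one_{[0,\eps]}(|a|)$ and $\one_{[0,\eps]}(|a^*|)$, and let $H_2$, $H_2'$ be their orthogonal complements.
Write $b\in\LL$ as a matrix of blocks $b_{ij}\colon H_j\to H_i'$.
Then $a=a_{11}\oplus a_{22}$, where $\norm{a_{11}}\leq\eps$ and $\norm{a_{22}\inv}\leq1/\eps$.
Let $V(a,\eps)$ be the set of $b\in\LL$ such that
\[ \norm{b_{12}},\ \norm{b_{21}},\ \norm{b_{22}-a_{22}}<\eps/2\quad\text{and}\quad\norm s<2\eps,
\quad\text{where } s=b_{11}-b_{12}b_{22}\inv b_{21}. \]
Here $\norm{b_{22}\inv}\leq2/\eps$. So $V(a,\eps)$ is an open neighborhood of $a$ contained in the ball of radius $4\eps$ around $a$.
In the coordinates $(s,b_{12},b_{21},b_{22})$ it is a product of open balls.
If $\LL=\B\sa$, then $s$ and $b_{22}$ are self-adjoint and we omit the coordinate $b_{21}=b_{12}^*$.
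The classical factorization
\begin{equation}\label{eq:Schur}
b=\begin{pmatrix}1&b_{12}b_{22}\inv\\0&1\end{pmatrix}\begin{pmatrix}s&0\\0&b_{22}\end{pmatrix}\begin{pmatrix}1&0\\b_{22}\inv b_{21}&1\end{pmatrix}
\end{equation}
shows that $b$ is injective, has dense range, or is invertible exactly when $s$ has the same property.
In the self-adjoint case it also gives $n_\pm(b)=n_\pm(s)+n_\pm(a_{22})$.
So the condition $b\in W$ involves only the coordinate $s$.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Let $a\in W\setminus\K$ and $\eps<\norm a\ess$.
Then $H_2$ is infinite-dimensional, so the ball in which $b_{22}$ varies is homeomorphic to $\lc$.
Hence $W\cap V(a,\eps)\cong Y\times\lc$ for some space $Y$.
Being a retract of an open subset of $W$, the space $Y$ is a complete ANR of weight at most $\mathfrak c$.
By \ref{T:prod}, $W\setminus\K$ is an $\lc$-manifold.
By Propositions \ref{prop:AR} and \ref{prop:strong} and by \ref{T:strong}, so is $W$.
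Since $W$ is contractible, \ref{T:class} gives $W\cong\lc$.
\end{proof}

We will twice use the following remark. If a set of operators is invariant under multiplication by positive numbers,
then $s\mapsto s/(2\eps-\norm s)$ maps its part $\{\norm s<2\eps\}$ homeomorphically onto the whole set.

\begin{prop}\label{prop:GL}
The non-invertible operators form a Z-set in $\Q$.
\end{prop}

\begin{proof}
This set is $\Q\cap N$, so it is closed. For $a\in\Q\cap N$ and every $\eps$, both $H_1$ and $H_1'$ are infinite-dimensional.
By the remark, $\Q\cap V(a,\eps)$ is homeomorphic to the product of $\Q$ and a convex set.
Its subset of invertible operators is homeomorphic to the product of $GL(H)$ and a convex set.
Both are contractible, the second by Kuiper's theorem \cite{Ku}. Now apply \ref{T:hd}.
\end{proof}

\section{Proof of Theorem \ref{thm:all}: all regular operators}\label{sec:all}

\sub{Riesz topology.}
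This case needs only convexity.

\begin{prop}\label{prop:Riesz}
The spaces $\rR$ and $\rR\sa$ are homeomorphic to $\lc$. In each of them the complement of the bounded operators is a Z-set.
\end{prop}

\begin{proof}
The convex set $\f(\Reg)$ is the inverse image of the $G_\delta$-set $\Q$ under the map $a\mapsto1-a^*a$ of the closed unit ball.
Hence it is a complete AR. Its elements of norm $1$ form a strong Z-set, by Lemma \ref{lem:strong} with $\nu(a)=1-\norm a$ and $f(a)=(1-\eps(a))a$.
The rest is the open unit ball $\f(\B)$. Apply \ref{T:strong} and \ref{T:class}.
The same argument works for $\f(\Reg\sa)$.
\end{proof}

\sub{Charts for the graph topology.}
We use translations by bounded operators to reduce to the model of Section \ref{sec:Q}.

\begin{prop}\label{prop:charts}
The spaces $\gR\sa$ and $\gR\st_F$ are $\lc$-manifolds, and $\Reg\sa_K$ is a Z-set in $\gR\sa$.
\end{prop}

\begin{proof}
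For $b\in\B\sa$ we have a homeomorphism
\begin{equation}\label{eq:chart}
\sett{A\in\gR\sa}{A+b\text{ is invertible}}\longrightarrow\Q\sa,\qquad A\mapsto(A+b)\inv.
\end{equation}
Its domain is open, and it contains a given $A_0$ if $b=\one_{[0,\infty)}(A_0)-\one_{(-\infty,0)}(A_0)$.
Operators with compact resolvent correspond to $\Q\sa\cap\K$.
If $A_0$ is Fredholm, we may instead take for $b$ the projection onto $\Ker A_0$.
This $b$ has finite rank, so \eqref{eq:chart} then preserves the three classes $+$, $-$, $\star$, and its domain consists of Fredholm operators.
It remains to apply Theorem \ref{thm:Q} and Proposition \ref{prop:strong}.
\end{proof}

\begin{prop}\label{prop:gR}
The space $\gR$ is an $\lc$-manifold, and $\Reg\setminus\B$ is a Z-set in it.
\end{prop}

\begin{proof}
Both statements are local. Let $A_0=v|A_0|$ be the polar decomposition of a regular operator.
Choose a partial isometry $w\colon\Ker A_0\to\Ker A_0^*$ which is surjective or injective, and extend it by zero.
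Then $A_0+v+w=v(|A_0|+1)+w$ or its adjoint is surjective.
Translations and the adjoint are homeomorphisms of $\gR$ preserving $\B$, so we may assume that $A_0$ is surjective.

Write $\p(A)=(p_{ij})$. We have $p_{22}=\f(A)\f(A)^*$ and $\Ran\f(A)=\Ran A$.
So $A$ is surjective exactly when $p_{22}$ is invertible, which is an open condition.
In that case the vectors $\p(A)(0\oplus\eta)$ fill the orthogonal complement of $\Ker A\oplus0$ in the graph.
It follows that the right inverse $\alpha(A)\colon H\to(\Ker A)^\perp$ of $A$ and the projection $q(A)$ onto $\Ker A$ are given by
\[ \alpha(A)=p_{12}p_{22}\inv,\qquad q(A)=p_{11}-p_{12}p_{22}\inv p_{21}. \]
In particular, they are continuous in $A$.

Let $L=\Ker A_0$, and let $F$ be the space of surjective regular operators with kernel $L$.
On a neighborhood $V$ of $q(A_0)$ in $\Proj(H)$ there is a continuous $g\colon V\to\U$ with $g(q)L=\Ran q$.
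The map $(q,A)\mapsto A\,g(q)^*$ is a homeomorphism of $V\times F$ onto an open neighborhood of $A_0$.

The graph of $A\in F$ is $\sett{(\xi+\alpha\eta)\oplus\eta}{\xi\in L,\ \eta\in H}$, where $\alpha=\alpha(A)$.
For an arbitrary bounded $\alpha\colon H\to L^\perp$, this formula defines a closed subspace depending continuously on $\alpha$.
It is the graph of a regular operator exactly when $\alpha$ is injective with dense range, and of a bounded operator exactly when $\alpha$ is bijective.
Since $L^\perp$ is infinite-dimensional, we get $F\cong\Q$, with bounded operators corresponding to invertible elements.
The space $V$ is a complete ANR, so Theorem \ref{thm:Q}, Proposition \ref{prop:GL}, and \ref{T:prod} finish the proof.
\end{proof}

\sub{Open subsets of $\gR$.}
Let $O\subset\gR$ be open. By Propositions \ref{prop:Riesz} and \ref{prop:gR} and by \ref{T:neg}, the inclusions of $O\cap\B$ into ${}^rO$ and into ${}^gO$ are near-homeomorphisms.
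In particular, $\gR\cong\B\cong\lc$.

Given an open covering $\V$ of ${}^gO$, take an open star refinement $\V'$. It is also an open covering of ${}^rO$.
Choose homeomorphisms $h_r\colon O\cap\B\to{}^rO$ and $h_g\colon O\cap\B\to{}^gO$ which are $\V'$-close to the inclusions.
Then $h_gh_r\inv$ is $\V$-close to the identity map ${}^rO\to{}^gO$.

\sub{All self-adjoint operators.}
By Proposition \ref{prop:charts} and \ref{T:class}, the next statement completes the proof of Theorem \ref{thm:all}.
Its proof follows the pattern of Kuiper's \cite{Ku}: we split off a trivial summand of infinite dimension and then use the Eilenberg swindle.

\begin{prop}
The space $\gR\sa$ is contractible.
\end{prop}

\begin{proof}
It is an ANR, so it suffices to deform every continuous family $A_x$, $x\in S^n$, to the constant family $0$.
Put $T_x=(A_x+i)\inv$. Since $\Reg\sa_K$ is a Z-set, we may assume that $\norm{T_x}\ess>2\delta$ for some $\delta>0$ and all $x$.

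Choose a finite open covering $(V_j)$ of $S^n$ of multiplicity at most $n+1$ and points $x_j$ with $\norm{T_x-T_{x_j}}<\delta/\sqrt{n+1}$ on $V_j$.
Let $(\rho_j)$ be a subordinate partition of unity.
Choose isometries $w_j\colon H\to\Ran\one_{(2\delta,\infty)}(|T_{x_j}|)$ such that the operators $T_{x_j}w_j$ have mutually orthogonal ranges.
To do so, pick the images of basis vectors one at a time; each choice is subject to finitely many linear conditions in an infinite-dimensional space.
Put $w_x=\sum_j\sqrt{\rho_j(x)}\,w_j$ and $y_x=T_xw_x$. Then
\[ \norm{y_x\xi}\geq\Bigl\|\sum\nolimits_j\sqrt{\rho_j(x)}\,T_{x_j}w_j\xi\Bigr\|-\delta\norm\xi\geq\delta\norm\xi. \]
Restrict $w_x$ and $y_x$ to a fixed closed subspace of infinite dimension and codimension.
Then $q_x=y_x(y_x^*y_x)\inv y_x^*$ is a norm continuous family of projections of infinite rank and corank.
Since $A_xy_x=(1-iT_x)w_x$, the operators $b_x=A_xq_x$ are bounded and norm continuous in $x$.

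The homotopy $A_x-t(b_x+b_x^*-q_xb_x)$ ends at a self-adjoint family vanishing on $\Ran q_x$.
By Kuiper's theorem, $q_x$ becomes constant after conjugation by a null-homotopic family of unitaries.
So we may assume that $A_x=B_x\oplus0$, where both summands act on fixed infinite-dimensional spaces.

A fixed unitary conjugates $B_x\oplus(-B_x)$ to $\hat B_x$, and the family $\hat B_x$ is homotopic to $0$ because $\gR$ is contractible.
A direct sum of countably many copies of a graph continuous homotopy is graph continuous. Therefore
\[ B\oplus0\ \simeq\ B\oplus(-B\oplus B)\oplus(-B\oplus B)\oplus\cdots\ =\ (B\oplus-B)\oplus(B\oplus-B)\oplus\cdots\ \simeq\ 0.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:mod}: Hilbert modules}\label{sec:mod}

In this section bounded operators are adjointable, and ``compact'' and ``regular'' are understood in the sense of Hilbert modules \cite{La}.
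A regular operator is Fredholm if its bounded transform is invertible modulo compact operators. The other definitions are unchanged.
The section is independent of Sections \ref{sec:Q} and \ref{sec:all}.

\sub{Passing to unitaries.}
The Cayley transform identifies $\gR\sa(E)$ with the space of unitaries $u$ such that $1-u$ has dense range \cite[Chapter 10]{La}.
Operators with compact resolvent correspond to such $u$ in $\U_K$, and Fredholm operators to such $u$ in $\U_F$.

Diagram \eqref{diag:0} is a graded version of this, as in \cite[Section 7]{Pr1}.
On $E\oplus E$ put $J=\smatr{1&0\\0&-1}$ and $v=\smatr{i&0\\0&-1}$.
The map $p\mapsto v(2p-1)v$ identifies $\Proj(E\oplus E)$ with $\U^1=\sett{u\in\U(E\oplus E)}{JuJ=u^*}$.
It takes $\Proj_K$ to $\U^1\cap\U_K$, $\Proj_F$ to $\U^1\cap\U_F$, and $\p(A)$ to $\kap(\hat A)$.
The operators $\hat A$ are exactly the regular self-adjoint operators anticommuting with $J$.
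So we argue for Diagram \eqref{diag:1} and check that our constructions, performed on $E\oplus E$, preserve $\U^1$.

\sub{Proof of part (1).}
The spaces $\U_K$ and $\Proj_K$ are Banach manifolds.
Their models are $\K\sa$ and, near a projection $p$, the space $(1-p)\K p$.
These are infinite-dimensional, so every component is a Hilbert manifold.
The submodule $\Ran(1-u)$ is dense if and only if its closure contains all standard basis vectors $e$.
By \ref{T:neg}, it suffices to show that the closed sets $\{\dist(e,\Ran(1-u))\geq\delta\}$, $\delta>0$, are Z-sets.

Let $u_x\in\U_K$, $x\in I^n$, be a continuous family.
Let $P$ be the projection onto the first $l$ coordinates, in each summand in the graded case. It is compact because $\Alg$ is unital.
For large $l$ we have $Pe=e$, and $1+P(u_x-1)P$ is uniformly close to $u_x$.
Replacing $u_x$ by the unitary part of this invertible operator, we may assume that $u_x=1$ on $\Ker P$. This step preserves $\U^1$.

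Choose a partial isometry $S$ with $S^*S=P$ and $PS=0$, anticommuting with $J$ in the graded case.
Put $g=\exp(\eps(S-S^*))\in\U_K$ for a small $\eps>0$. The family $gu_xg$ is close to $u_x$.
In the graded case it lies in $\U^1$, since $JgJ=g^*$. Finally,
\[ (1-gu_xg)\,g\inv Se=(g\inv-g)Se=2\sin(\eps)\,e, \]
so $e\in\Ran(1-gu_xg)$ for all $x$.\qed

\sub{Proof of part (2).}
By part (1), it is enough to treat the two vertical arrows.

For $u\in\U_F$ put $\rho(u)=\norm{\log\bar u}<\pi$, where $\bar u$ is the class of $u$ modulo compact operators.
For $0\leq s<\pi$ define a map of the unit circle by
\[ \theta_s(e^{i\phi})=\exp\Bigl(i\pi\sgn(\phi)\,\frac{\max(|\phi|-s,\,0)}{\pi-s}\Bigr),\qquad|\phi|\leq\pi. \]
Then $u\mapsto\theta_{t\rho(u)}(u)$ is a strong deformation retraction of $\U_F$ onto $\U_K$.
It preserves $\U^1$, because $\theta_s$ commutes with complex conjugation.

For the other arrow we extend the deformation of \cite[Section 4]{Pr1} from invertible operators to all Fredholm ones.
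Let $k=\operatorname{diag}(1,\frac12,\frac13,\dots)$, in each summand in the graded case, and let $d_t=1-t+tk$.
For $A\in\Reg\sa_F(E)$ write
\[ A+id_t=M_t(A+i),\qquad M_t=1+i(d_t-1)(A+i)\inv. \]
For $t<1$ the operator $M_t$ is invertible, since $\norm{M_t-1}\leq t$. We claim that $M_1$ is invertible too.

Put $a=\f(A)$. As $a$ is Fredholm, $a^2+K\geq2\delta$ for some $\delta>0$ and some compact $K\geq0$.
For $P$ as above and $l$ large we have $K\leq\delta+\norm KP\leq\delta+l\norm Kk$.
So $1\leq C(a^2+k)\leq C(a^2+d_t)$ for some constant $C$.
Let $\xi\in\dom A$, $\norm\xi=1$, and $\eta=(A+id_t)\xi$.
Taking the imaginary part of $\langle\xi,\eta\rangle$ gives $\norm{d_t^{1/2}\xi}^2\leq\norm\eta$.
Hence $\norm{a\xi}\leq\norm{A\xi}\leq\norm\eta+\norm\eta^{1/2}$, and
\[ 1\leq C\bigl((\norm\eta+\norm\eta^{1/2})^2+\norm\eta\bigr). \]
Thus the operators $G_t=(A+id_t)\inv$ and $M_t\inv=1+i(1-d_t)G_t$ are bounded uniformly in $t<1$. This proves the claim.

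So $G_t=(A+i)\inv M_t\inv$ is defined and continuous on all of $I\times\gR\sa_F(E)$. Put
\[ u_t=1-2i\,d_t^{1/2}G_t\,d_t^{1/2}. \]
Then $u_0=\kap(A)$, and $u_t$ is unitary because $G_t^*-G_t=2iG_t^*d_tG_t=2iG_td_tG_t^*$. We have
\[ 1-u_t=d_t^{1/2}(1-u_0)M_t\inv d_t^{1/2},\qquad 1+u_t=d_t^{-1/2}(1+u_0)M_t\inv d_t^{1/2}, \]
the second equality for $t<1$.
By the first one, $1-u_t$ has dense range, and it is compact if $t=1$ or $u_0\in\U_K$. By the second, $u_t\in\U_F$ for $t<1$.
We have obtained a deformation of $\gR\sa_F(E)$ into $\gR\sa_K(E)$ which preserves the latter, so the inclusion is a homotopy equivalence.
In the graded case $JG_tJ=-G_t^*$, and therefore $u_t\in\U^1$.\qed

\sub{Proof of part (3).}
We combine the sign change from Fuglede's example \cite{Ni} with strongly continuous projections of non-constant rank, familiar from \cite{DD}.
Identify $E$ with $C(\Omega,H)$, where $H=\bigoplus_{j\geq1}L^2[0,1]$.
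Since $\Omega$ is infinite, there are continuous functions $f_j\colon\Omega\to I$ with pairwise disjoint sets $\{f_j>0\}$, and points $x_j$ with $f_j(x_j)=1$.
Let $p_j(x)$ be the projection onto the span of the indicator function of $[0,f_j(x)]$ in the $j$-th summand.
It is strongly continuous in $x$, since the normalized indicator functions of $[0,s]$ tend weakly to $0$ as $s\to0$.
So $p_j$ is a projection on $E$. Put
\[ \alpha=1-\sum\nolimits_j(1-1/j)\,p_j,\qquad\alpha_{j,z}=\alpha+(z-1)\,p_j/j\quad\text{for }|z|=1. \]
These operators are block diagonal, and each block is invertible. So they and their adjoints have dense range.

Let $O$ be the set of bounded $\beta$ such that $\norm{\beta-\alpha}<1$ and both $\beta$ and $\beta^*$ have dense range.
Inversion identifies $O$ with a neighborhood of $\alpha\inv$ in $\gR_F(E)$.
Fix $j$ and decompose $H$ into the line $\Ran p_j(x_j)$ and its orthogonal complement, on which $\alpha(x_j)=1$.
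For $\beta\in O$ the $(2,2)$-block of $\beta(x_j)$ is invertible, so $\beta(x_j)$ has a Schur complement $s_j(\beta)\in\CC$.
It is non-zero by \eqref{eq:Schur}, because $\beta(x_j)$ has dense range.

The map $s_j\colon O\to\CC\setminus\{0\}$ is continuous, and $s_j(\alpha_{j,z})=z/j$ for $j>2$.
So the loops $z\mapsto\alpha_{j,z}$, which converge uniformly to $\alpha$, are not contractible in $O$.
On self-adjoint elements of $O$ the function $s_j$ is real, and its sign separates $\alpha$ from $\alpha_{j,-1}$.
Since $\alpha_{j,-1}\to\alpha$, the space $\gR\sa_F(E)$ is not locally connected at $\alpha\inv$.\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:near}}\label{sec:main}

We return to the Hilbert space $H$. Two spaces of unbounded operators have not been treated yet.

\begin{prop}\label{prop:rRK}
The spaces $\rR_K$ and $\rR\st_K$ are $\lc$-manifolds.
\end{prop}

\begin{proof}
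Let $X$ be $\f(\Reg_K)$ or $\f(\Reg\st_K)$. It is the set of all $a$ in $\f(\Reg)$, resp.\ $\f(\Reg\sa)$, with $\pi(a)\in M$.
Here $M$ is the space of unitaries in $\Cal$, resp.\ of self-adjoint unitaries other than $\pm1$.
It is a Banach manifold modeled on $\Cal\sa$, resp.\ on a corner $(1-p)\Cal p$ isomorphic to $\Cal$. So $M$ is an $\lc$-manifold.
The non-empty fibers of $\pi\colon X\to M$ are convex and closed in the complete space $\f(\Reg)$, so they are complete ARs.
By \ref{T:prod}, it remains to check that $\pi\colon X\to M$ is locally trivial.

For $z\in M$ near $z_0$, let $\omega(z)$ be $zz_0^*$, resp.\ the unitary part of $1+zz_0$.
Then $\omega(z)$ is close to $1$, and $z=\omega(z)z_0$, resp.\ $z=\omega(z)z_0\omega(z)^*$.
By the Bartle--Graves theorem, $\pi$ has a continuous section $\lambda\colon\Cal\sa\to\B\sa$.
So $g(z)=\exp\bigl(i\lambda(-i\log\omega(z))\bigr)$ is a continuous unitary lift of $\omega(z)$.
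Left multiplication, resp.\ conjugation, by $g(z)$ maps the fiber over $z_0$ onto the fiber over $z$ and gives a local trivialization.
\end{proof}

\sub{Proof of Theorem \ref{thm:main}.}
The spaces $\Proj_K$ and $\U_K$ are separable infinite-dimensional Banach manifolds, hence $\ell^2$-manifolds.
So are $\gR_K$ and $\gR\sa_K$, by Theorem \ref{thm:mod}(1) with $\Alg=\CC$.

The other ten spaces are $\lc$-manifolds.
Indeed, $\B_F$, $\B\st_F$, $\Proj_F$, and $\U_F$ are Banach manifolds modeled on $\B$ or $\B\sa$.
The spaces $\rR_F$, $\rR\st_F$, $\gR_F$, and $\gR\sa_F$ are open in the four spaces of Theorem \ref{thm:all}.
The last two are covered by Proposition \ref{prop:rRK}.

By \ref{T:prod}, the product of any of the fourteen spaces with $\lc$ is an $\lc$-manifold.
All arrows are homotopy equivalences by \cite[Theorems A and C]{Pr1}, so every assertion now follows from \ref{T:class}.\qed

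\sub{Proof of Theorem \ref{thm:near}.}
The arrows $\B_F\to\rR_F\to\gR_F$ are near-homeomorphisms by Theorem \ref{thm:all}.
So is $\B\st_F\to\rR\st_F$, by Proposition \ref{prop:Riesz} and \ref{T:neg}, and so are the other two listed arrows, by Theorem \ref{thm:mod}(1).

A near-homeomorphism has dense image. This excludes the vertical arrows, whose images are proper closed subsets.
It also excludes $\rR\st_F\to\gR\sa_F$, whose image misses a neighborhood of the identity operator.
The arrows $\rR_K\to\gR_K$ and $\rR\st_K\to\gR\sa_K$ go from a non-separable space to a separable one.

The embeddings $\gR_F\to\Proj_F$ and $\gR\sa_F\to\U_F$ remain.
If an inclusion $X\subset Y$ of metric spaces is a near-homeomorphism, then every map $f$ into $Y$ is a uniform limit of maps into $X$:
take $h\inv f$, where $h\colon X\to Y$ is a homeomorphism close to the inclusion.
Now $\B$ embeds in $\Proj_F$ as an open subset, with $\beta$ corresponding to the subspace $\sett{\beta\eta\oplus\eta}{\eta\in H}$.
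Similarly, $\B\sa$ embeds in $\U_F$ as an open subset, via $\beta\mapsto(1-i\beta)(1+i\beta)\inv$.
In these charts, regular operators correspond to $\Q$ and $\Q\sa$.

Take a unit vector $e$ and the family $\beta_z=1+(z-1)ee^*$, $|z|\leq1$, with $z$ complex in the first case and real in the second.
Its Schur complement with respect to $H=\CC e\oplus e^\perp$ equals $z$.
By Brouwer's theorem, the Schur complement of every sufficiently close family vanishes somewhere.
By \eqref{eq:Schur}, such a family does not lie in $\Q$.\qed

\section{Proof of Theorem \ref{thm:pos}: essentially positive / negative operators}\label{sec:pos}

The space $\gR\st_F$ is an $\lc$-manifold by Proposition \ref{prop:charts}, and it is homotopy equivalent to $\U_K$ by \cite[Theorems B and C]{Pr1}.
So $\gR\st_F\cong\U_K\times\lc$ by \ref{T:class}.
The map $A\mapsto-A$ exchanges the classes $+$ and $-$.
For the remaining statements we work in the separable $\ell^2$-manifold $M=\gR\sa_K\cong\U_K$.

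\begin{lem}\label{lem:pos}
The sets $\Reg^\pm_K$ are homotopy dense $\sigma$Z-sets in $M$.
Each point of $\gR^\pm_K$ has an open neighborhood in $\gR^\pm_K$ homeomorphic to a product $Y'\times\ell^2$.
\end{lem}

\begin{proof}
Countably many charts \eqref{eq:chart} with $b$ of finite rank cover $M$.
In them $M$ and $\Reg^\pm_K$ correspond to $\Q\sa\cap\K$ and $\Q^\pm\cap\K$. These three spaces are contractible by \cite[Theorem D]{Pr1}.

Let $a\in\Q\sa\cap\K$ and $\eps<\norm a$, so that $0<\dim H_2<\infty$.
By the Schur coordinates and the remark before Proposition \ref{prop:GL},
the intersection of any of the three spaces with $V(a,\eps)$ is homeomorphic to the product of that space and two balls.
So these intersections are contractible, and \ref{T:hd} gives homotopy density.
The ball in which $b_{12}$ varies is homeomorphic to $\ell^2$, which gives the second statement.

The sets $\{n_\mp<l\}$ are closed in each chart, so $\Reg^\pm_K$ is a countable union of closed subsets of $M$.
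Each of them is a Z-set, since it misses the homotopy dense set $\Reg^\mp_K$.
\end{proof}

By \ref{T:neg}, the inclusion of $\gR\st_K=M\setminus(\Reg^+_K\cup\Reg^-_K)$ into $M$ is a near-homeomorphism. Hence $\gR\st_K\cong\U_K$.

\sub{Absorbing sets.}
We use the theory of Bestvina and Mogilski \cite[Sections 1--3]{BM}, see also \cite[Chapter 1]{BRZ}, for the class of Polish spaces.
A subset $Y\subset M$ is \emph{absorbing} if it is homotopy dense, is a countable union of Polish Z-sets of $Y$, and is \emph{strongly universal}.
The last condition means the following. Suppose that a map from a Polish space to $Y$ embeds a closed subset onto a Z-set.
Then, for every open covering $\V$ of $Y$, it is $\V$-close to an embedding onto a Z-set which agrees with it on that subset.
We need these results of the theory:
\begin{itemize}[topsep=0pt, itemsep=0pt]
\item Any two absorbing subsets of $M$ are homeomorphic.
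\item In a homotopy dense subset of an $\ell^2$-manifold every Z-set is strong.
\item Strong universality of a separable ANR is a local property. It holds for $Y'\times\ell^2$ if $Y'$ is a separable ANR and all Z-sets of the product are strong.
\end{itemize}
A Z-set of $M$ contained in a homotopy dense subset $Y$ is a Polish Z-set of $Y$.
So every subset of $M$ with the properties listed in Lemma \ref{lem:pos} is absorbing.
The subset $M\times\ell^2_f$ of $M\times\ell^2\cong M$ also has these properties. Therefore $\gR^\pm_K\cong\U_K\times\ell^2_f$.

\sub{Fredholm operators.}
Z-sets are nowhere dense, so by Baire's theorem no non-empty open subset of $\gR^+_K$ is complete.
Since $\Reg^+_K$ is closed in $\gR^+_F$, its points have no complete neighborhoods in $\gR^+_F$.
On the other hand, the identity operator has a neighborhood in $\gR^+_F$ which is a ball in $\B\sa$.
In a manifold modeled on a topological vector space, either all points have complete neighborhoods or none do.
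This completes the proof of Theorem \ref{thm:pos}.\qed

\section*{Conventions and notations}

{\small
$\B$, $\K$, $\U$, $\Proj$, $\Q$: bounded operators, compact operators, unitaries, projections, quasi-affinities; all carry the norm topology.\\
$\rR$, $\gR$: regular operators with the Riesz and the graph topology.\\
$\f$, $\p$, $\kap$: bounded transform, graph projection, Cayley transform.\\
Subscripts $F$, $K$: Fredholm, with compact resolvent.\\
Superscripts sa, $+$, $-$, $\star$: self-adjoint, essentially positive, essentially negative, neither of the last two.\\
$\cong$: homeomorphism. $\lc$: the Hilbert space of weight continuum.
}

\end{document}
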